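\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Unsatisfiable CNF Formulas need\\
  $\gamma^k e^{\Theta(\sqrt{k\log k})}$ Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two clauses are in conflict if one contains a literal whose negation
  lies in the other. Scheder and Zumstein proved that the least number
  of conflicts in an unsatisfiable $k$-CNF formula lies between
  $\Omega(2.69^k)$ and $O(3.51^k)$. We show that this number is
  $\gamma^k\exp(\Theta(\sqrt{k\log k}))$, where $\gamma=3.2658\ldots$
  is given by an explicit integral equation. This determines the
  exponential growth rate and also the order of the second term. In
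  particular, no construction comes within a polynomial factor of
  $\gamma^k$.
\end{abstract}

\section{Introduction}

A \emph{literal} is a boolean variable $x$ or its negation $\bar x$. A
\emph{clause} is a disjunction of literals over distinct variables,
and a \emph{CNF formula} is a conjunction of clauses. It is a
\emph{$k$-CNF formula} if all its clauses have exactly $k$ literals. We
identify a clause with its set of literals and a formula with its set
of clauses. Two clauses \emph{conflict} if some literal lies in one of
them and its negation lies in the other. In a $k$-CNF formula without
conflicts, all occurring literals can be made true at once. How many
conflicts does it take to make a formula unsatisfiable?

Following Scheder and Zumstein~\cite{SZ}, we write $e(F)$ for the
number of unordered pairs of conflicting clauses of $F$, and $gc(k)$
for the largest integer such that all $k$-CNF formulas with
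$e(F)\le gc(k)$ are satisfiable. By the lopsided Lov\'asz Local
Lemma~\cite{ES}, some clause of an unsatisfiable $k$-CNF formula is in
$\Omega(2^k)$ conflicts. On the other hand, the formula
$\mathcal K_k$ made of all $2^k$ clauses over $k$ variables is
unsatisfiable and has fewer than $4^k$ conflicts. The main theorem
of~\cite{SZ} narrows this range to
\[
  \Omega(2.69^k)\le gc(k)\le O(3.51^k).
\]
That paper asks whether $\sqrt[k]{gc(k)}$ converges, and mentions
$\sqrt8$ as a conceivable limit.

To state our result, put $r(s):=-\ln(1-e^{-s})$, and define
$\beta\in(0,\ln 2)$ and $\gamma$ by
\begin{equation}\label{eq:gamma}
  \int_\beta^{\ln 2}\frac{ds}{s(e^s-1)}=1,
  \qquad
  \gamma:=e^{r(\beta)}=\frac{1}{1-e^{-\beta}} .
\end{equation}
Numerically, $\beta=0.3655\ldots$ and $\gamma=3.2658\ldots$.

\begin{theorem}\label{main}
  There are constants $c_1,c_2>0$ such that for all sufficiently large
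  $k$,
  \[
    \gamma^k e^{c_1\sqrt{k\ln k}}\ \le\ gc(k)\ \le\
    \gamma^k e^{c_2\sqrt{k\ln k}} .
  \]
\end{theorem}

Thus the limit exists and equals $\gamma$, but $gc(k)/\gamma^k$ grows
faster than every polynomial. The upper bound comes from nesting the
random formulas of~\cite{SZ}. Most of our work goes into the lower
bound. There the variables are set by an adaptive random process, whose
errors must be kept well below $e^{\sqrt{k\ln k}}$ and which must then
gain a factor $e^{\Omega(\sqrt{k\ln k})}$.

\subsection*{Related Work}

The function $gc(k)$ was introduced in~\cite{SZsat}. The bounds
of~\cite{SZ} also appear in~\cite{Scheder}, and to our knowledge they
are the best published ones. We take two ideas from~\cite{SZ}. One is
the unbalanced formula of Lemma~\ref{lem:block}, which adapts a
construction of Erd\H{o}s~\cite{Erdos}. The other is to bias variables
towards their frequent literal, to charge the clauses harmed by this to
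their many conflicts, and to treat the rest with the Local Lemma.

A related problem asks how often a variable must occur in an
unsatisfiable $k$-CNF formula. Gebauer, Szab\'o and Tardos~\cite{GST}
showed that the threshold is $(2/e+o(1))2^k/k$. Recursive constructions
with fresh variables are common in that setting~\cite{HS,GST}.

Our process uses clause weights in the manner of Erd\H{o}s and
Selfridge~\cite{ErdosSelfridge}, together with the standard device of
exponential tilting. It also gives some variables a second, unlikely,
chance to change their value. This idea comes from the recoloring
arguments of Beck~\cite{Beck} and of Radhakrishnan and
Srinivasan~\cite{RS} for $2$-coloring hypergraphs.

\section{A First Attempt}

This section is informal. We try to build a formula with about
$\gamma^k$ conflicts, and the way in which the attempt falls short will
guide the lower bound.

For a given $q$ there is an unsatisfiable \emph{block} with roughly
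$(1-q)^{-\ell}$ positive $\ell$-clauses and $q^{-t}$ negative
$t$-clauses. In~\cite{SZ} one block is used, and its positive clauses
are padded with complete formulas. It is cheaper to pad them with
further blocks. When $t$ literals are still missing, choose
$q=e^{-\beta k/t}$, so that every block has about $e^{\beta k}$ negative
clauses. Each positive literal then multiplies the number of clauses by
$e^{r(\beta k/t)}$. Once $2^t\le e^{\beta k}$, finish with
$\mathcal K_t$. Ignoring all errors, this gives $\gamma^k$ conflicts.

There are two errors. Each of the $\Theta(k/\ell)$ layers of blocks
wastes a factor polynomial in $k$. Moreover, $q$ is constant within a
block although it ought to change with every literal, which wastes
$e^{\Theta(\ell)}$ in total. The two balance at
$\ell=\sqrt{k\ln k}$. Both look like artifacts of the construction.

\begin{quotation}
  \emph{Question:} Are there unsatisfiable $k$-CNF formulas with
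  $\gamma^k k^{O(1)}$ conflicts?
\end{quotation}

The answer is no, because every formula suffers from one of the two
errors. To show this, we let a time $s$ run up to $\ln2$. At time $s$ we
make a literal true with probability about $e^{-s}$, provided the
conflicts at that literal can pay for the clauses containing its
negation. Suppose a clause has $t(s)$ unset literals at time $s$. We
will see that the bound $\gamma^k$ can be tight for this clause only if
$s\,t(s)$ is nearly constant. If $s\,t(s)$ often falls below its maximum
by $\Omega(\ell)$, as it does with long blocks, we gain
$e^{\Omega(\ell)}$. Otherwise the clause follows a rigid schedule.
Changing a few variables a second time then gains a factor
$k^{\Omega(1)}$ for every $O(\ell)$ of its literals, during a constant
fraction of the process.

\section{Proofs}

Throughout, $k$ is sufficiently large, all implied constants are
absolute, and
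\[
  \ell:=\bigl\lceil\sqrt{k\ln k}\,\bigr\rceil .
\]
We use the lopsided Local Lemma~\cite{ES} in the following form, which
is the uniform case of~\cite[Lemma~4]{SZ}.

\begin{lemma}\label{lem:lll}
  Let $F$ be a CNF formula without the empty clause. Suppose that for
  every $C\in F$, the sum of $2^{-|T|}$ over all $T\in F$ in conflict
  with $C$ is at most $\frac14$. Then $F$ is satisfiable.
\end{lemma}

The function $r$ is decreasing, with $r'(s)=-1/(e^s-1)$ and
$r(\ln 2)=\ln2$. By~\eqref{eq:gamma},
\[
  d\mu(s):=\frac{ds}{s(e^s-1)}
\]
is a probability measure on $[\beta,\ln2]$. Its density is at least $1$
there. Substituting $s=\beta k/t$ and integrating by parts, we get
\begin{equation}\label{eq:integral}
  \int_{\beta k/\ln2}^{k} r(\beta k/t)\,dt
  =\beta k\int_\beta^{\ln2}\frac{r(s)}{s^2}\,ds
  =k(\ln\gamma-2\beta).
\end{equation}

\subsection{Proof of the Upper Bound}

The next lemma is the construction of~\cite{Erdos,SZ}. We include the
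proof because we need a bound that is uniform in $q$.

\begin{lemma}\label{lem:block}
  For $1\le t\le k$ and $\frac12\le q\le0.7$, there is an unsatisfiable
  formula consisting of at most $k^3(1-q)^{-\ell}$ clauses with $\ell$
  positive literals and at most $k^3q^{-t}$ clauses with $t$ negative
  literals.
\end{lemma}

\begin{proof}
  Over $k^2$ variables, choose $\lceil60k^2(1-q)^{-\ell}\rceil$ positive
  and $\lceil60k^2q^{-t}\rceil$ negative clauses independently and
  uniformly. If an assignment makes at least $qk^2$ variables true, it
  violates a random negative clause with probability at least
  $(q-1/k)^t\ge q^t/60$. Otherwise it violates a random positive clause
  with probability at least $(1-q-1/k)^\ell\ge(1-q)^\ell/60$. So the
  expected number of satisfying assignments is at most
  $2^{k^2}e^{-k^2}<1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
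  Put $t_i:=k-i\ell$, and let $j$ be least with $t_j\le\beta k/\ln2$.
  For $i<j$, let $B_i$ be the formula of Lemma~\ref{lem:block} with
  $t=t_i$ and $q=e^{-\beta k/t_i}$. It has at most
  $a_i:=k^3e^{\ell r(\beta k/t_i)}$ positive clauses and at most
  $D:=k^3e^{\beta k}$ negative clauses.

  Let $G_j:=\mathcal K_{t_j}$. For $i<j$, obtain $G_i$ from $B_i$ by
  replacing each positive clause $C$ with the clauses $C\cup K$, where
  $K$ ranges over a copy of $G_{i+1}$ on new variables private to $C$.
  By induction, $G_i$ is an unsatisfiable $t_i$-CNF formula. Clauses
  that come from different positive clauses of $B_i$ do not conflict.
  Hence
  \[
    |G_i|\le D+a_i|G_{i+1}|,\qquad
    e(G_i)\le a_i\,e(G_{i+1})+D\,a_i|G_{i+1}| .
  \]
  Since $|G_j|\le D$ and $j<k$, the first inequality gives
  $|G_i|\le kD\,a_i\cdots a_{j-1}$. The second then gives
  $e(G_0)\le k^2D^2a_0\cdots a_{j-1}$. As $r(\beta k/t)$ increases with
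  $t$, equation~\eqref{eq:integral} shows that
  \[
    \ell\sum_{i<j}r(\beta k/t_i)\le\ell\ln\gamma+k(\ln\gamma-2\beta).
  \]
  Therefore $\ln e(G_0)\le k\ln\gamma+O(\ell+j\ln k)$, and
  $j\ln k=O(\ell)$.
\end{proof}

\subsection{Tilted Coins}

Our process records the danger to each clause by means of
\emph{tokens}. A token belongs to a clause and has a positive weight.
It also has a fixed nonempty subset of that clause as its \emph{scope}.
The \emph{load} of a literal is the total weight of the tokens having
this literal in their scope. For a set $S$ of variables, $M_S$ is the
total weight of the tokens whose scope contains a literal over $S$.

\begin{definition}
  Let $u$ be a literal of load $h$, and let $0<p<1$. To \emph{toss} $u$
  with \emph{nominal probability} $p$ means the following. Put
  \[
    P_0(\mathrm{success})=p,\quad \Delta(\mathrm{success})=-h,\qquad
    P_0(\mathrm{failure})=1-p,\quad
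    \Delta(\mathrm{failure})=\frac{hp}{1-p},
  \]
  and choose an outcome $o$ with probability proportional to
  $P_0(o)e^{-\Delta(o)}$. On success, $u$ is made true and the tokens of
  all clauses containing $u$ are deleted. On failure, $u$ is made false
  and each token with $u$ in its scope has its weight multiplied by
  $1/(1-p)$.
\end{definition}

A \emph{token process} starts without tokens and makes a bounded number
of steps, each chosen as a function of the past. A step is a toss, a
deletion of tokens, or the creation of a \emph{batch} of tokens. There
may be at most $k$ batches, and each may add at most $k^{-3}$ to the
load of any literal.

A \emph{bet} on $S$ is a quantity that starts at $1$ and changes only
when a literal over $S$ is tossed. It is then multiplied by a factor
$f(o)\ge0$, where the function $f$ is determined by the past and has
expectation at most $1$ under $P_0$. The next lemma says that tilting
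keeps the loads small and is almost invisible to bets.

\begin{lemma}\label{lem:tilt}
  In a token process, let $S$ be a set of at most $2k$ variables. The
  final value of any bet on $S$ has expectation at most $3$. The
  probability that $M_S$ ever exceeds $k^2$ is at most $e^{1-k^2}$.
\end{lemma}

\begin{proof}
  Let $X$ be a bet on $S$, and let $W$ be the weight that batches have
  added to $M_S$ so far. Then $W\le k\cdot4k\cdot k^{-3}\le1$. We claim
  that $Xe^{M_S-W}$ is a supermartingale. Batches and deletions do not
  increase it, so consider a toss. Write $\E_0$ for expectation under
  $P_0$. Since $\E_0\Delta=0$, the normalizing constant
  $Z=\E_0e^{-\Delta}$ is at least $1$.

  If the tossed literal is over $S$, then $M_S$ increases by at most
  $\Delta$, and
  \[
    \E[fe^{\Delta}]=\E_0[f]/Z\le1 .
  \]
  Otherwise $X$ is unchanged, and $M_S$ increases by at most
  $\xi\Delta$, where $\xi\in[0,1]$ is the fraction of the load $h$ that
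  is counted in $M_S$. By Jensen's inequality,
  \[
    \E e^{\xi\Delta}=\E_0\bigl[e^{-(1-\xi)\Delta}\bigr]/Z
    \le Z^{1-\xi}/Z\le1 .
  \]
  This proves the claim. The first assertion follows from
  $M_S-W\ge-1$. The second is the maximal inequality for nonnegative
  supermartingales, applied with $X\equiv1$.
\end{proof}

\subsection{The Assignment Process}

Put
\[
  \delta:=\frac1{100},\qquad \eta:=\frac{\delta^2\ell}{k},\qquad
  N:=\frac{\gamma^ke^{\varepsilon\ell}}{k^4},
\]
where $\varepsilon\in(0,1)$ is an absolute constant to be fixed in
Lemma~\ref{lem:active}. Let $F$ be a $k$-CNF formula with
\begin{equation}\label{eq:assume}
  e(F)\le\tfrac1{1000}\,Ne^{-k^{0.4}} .
\end{equation}
We will show that $F$ is satisfiable. Deleting a clause that is in no
conflict does not affect satisfiability, so we may assume
$|F|\le2e(F)$.

The process runs in \emph{rounds}, indexed by the multiples $s$ of $1/k$
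in $[\frac14,\ln2)$. A variable and its two literals are \emph{touched}
once one of these literals, say $u$, has been tossed. We then call $u$
\emph{favored} and $\bar u$ \emph{disfavored}, and write $s_u$ for the
round of this first toss. The literal $\bar u$ is never tossed. If the
toss fails, $u$ may be tossed once more later. So a favored literal that
is true stays true.

A clause is \emph{active} as long as all its touched literals are
favored and false. It ceases to be active either because a favored
literal satisfies it for good, or because one of its literals becomes
disfavored. In the second case we call it \emph{exposed}.

Let $t_C$ be the current number of untouched literals of $C$. For real
$s$, let $t_C(s)$ be the number of its literals that are not touched in
any round $\le s$. For an active clause $C$ in round $s$, put
\[
  m_C:=\sum_{u\in C\text{ touched}}r(s_u),\qquad
  w_C:=\frac{e^{m_C+s\,t_C}}{N}.
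\]
Let $d(C,T)$ be the current number of favored literals $u$ with
$s_u\le\frac12$ that lie in exactly one of $C$ and $T$. An untouched
literal $u$ is \emph{ready} if every active clause $T\ni\bar u$
satisfies
\begin{equation}\label{eq:ready}
  \sum_{C\ni u\text{ active}}w_C\,e^{d(C,T)/5}\ \ge\ k^{-3}.
\end{equation}

Initially each clause gets a token of weight $1/N$. The scope of a new
token always consists of the literals of its clause that are untouched
at its creation. All choices left open below are made by a fixed rule.

\begin{quote}
  \textbf{Round $s$.}
  \begin{enumerate}
  \item While some literal $u$ is ready, expose the active clauses
    containing $\bar u$, delete their tokens, and toss $u$ with nominal
    probability $e^{-s}$.
  \item Give each active clause $C$ with $t_C\ge1$ a token of weight
    $w_C$.
  \item If $s$ is the last round of an epoch, perform the cleanup
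    described below.
  \end{enumerate}
\end{quote}

Define the \emph{level} $c_C$ of an active clause by writing the weight
of its heaviest token as $e^{m_C+c_C}/N$. A failed first toss of a
literal of $C$ multiplies $e^{m_C}$ and all tokens of $C$ by the same
factor $e^{r(s)}$. Hence the level starts at $0$ and never decreases.
After round $s$ it is at least $s\,t_C(s)$. Since rounds are $1/k$
apart, for every real $s\in[0.3,\ln2]$ we have
\begin{equation}\label{eq:level}
  s\,t_C(s)\le1+(\text{the level of $C$ after the last round}\le s).
\end{equation}

A \emph{window} consists of $4\ell$ consecutive rounds, and an
\emph{epoch} consists of $22$ consecutive windows. We place as many
consecutive epochs as fit between the times $\frac25$ and $\frac12$.
Their number is $R=\Theta(k/\ell)$, so $R\ln k=\Theta(\ell)$.

Fix an epoch that follows round $\sigma_0\ge\frac25$, and put
$\sigma_a:=\sigma_0+4a\ell/k$. For $0\le a\le21$, window $a$ consists of
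the rounds in $(\sigma_a,\sigma_{a+1}]$. A \emph{literal of window $a$}
is a favored literal $u$ with $s_u$ in this window. Let $c_C^0$ be the
level of $C$ when round $\sigma_0$ is complete. A clause $C$ that is
active when the cleanup of this epoch begins is \emph{regular} if
\[
  c^0_C\ge k/6\qquad\text{and}\qquad
  |s\,t_C(s)-c_C^0|\le\delta\ell\quad
  \text{for all real }s\in[\sigma_0,\sigma_{22}].
\]
For such a clause put $v_C:=e^{m_C+c_C^0}/N$. When the cleanup begins,
$v_C$ is the weight of a token of $C$ that is older than the epoch. The
scope of this token includes all literals of $C$ touched during the
epoch. The numbers $v_C$ stay fixed during the cleanup.

\begin{quote}
  \textbf{Cleanup.} Let $\cP_0$ be the set of regular clauses, and put
  $\theta_a:=k^{2-a/3}$. For $a=1,\dots,21$ do the following.
  \begin{enumerate}
  \item[(a)] Call a literal $y$ of window $a$ \emph{heavy} if the
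    clauses $C\in\cP_{a-1}$ that contain $y$ and are still active have
    $\sum v_C\ge\theta_a$. While some heavy literal has been tossed only
    once, toss it again with nominal probability $\eta$.
  \item[(b)] Let $\cP_a$ consist of the clauses of $\cP_{a-1}$ that are
    still active and contain at least $\ell$ literals of window $a$ that
    have been tossed only once.
  \end{enumerate}
  Finally, give each $C\in\cP_{21}$ a token of weight $kv_C$.
\end{quote}

A run of the process is \emph{good} if $M_{\{x\}}\le k^2$ for all
variables $x$ at all times. Let $d_a(C,T)$ be the number of literals of
window $a$ that lie in exactly one of $C$ and $T$.

\begin{lemma}\label{lem:epoch}
  The following hold in each epoch.
  \begin{itemize}
  \item[(i)] A regular clause contains at least $2\ell$ literals of each
    window.
  \item[(ii)] Let $T$ be any clause and $0\le a\le21$. If $a=0$, assume
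    that the run is good. Then the clauses $C\in\cP_a$ with
    $d_a(C,T)\le\ell/4$ have $\sum v_C\le2\theta_a$.
  \item[(iii)] A regular clause that is active after the cleanup has
    level at least $c_C^0+\delta^2\ln k$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) Since $\frac25\le\sigma_a<\sigma_{a+1}\le\frac12$,
  \[
    t_C(\sigma_a)-t_C(\sigma_{a+1})
    \ge\frac{c^0_C-\delta\ell}{\sigma_a}
      -\frac{c^0_C+\delta\ell}{\sigma_{a+1}}
    \ge\frac k6\cdot\frac{16\ell}{k}-5\delta\ell\ge2\ell .
  \]

  (ii) Suppose there is such a clause $C_0$. It contains a set $Y$ of
  $\ell$ literals of window $a$ such that, for each $y\in Y$, the
  clauses of $\cP_a$ containing $y$ have $\sum v_C\le\theta_a$. For
  $a\ge1$ this holds because step~(a) has terminated. For $a=0$ it
  follows from~(i) and the bound $k^2$ on loads. Every clause $C$ under
  consideration has $d_a(C,C_0)\le\ell/2$, so it contains at least half
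  of $Y$. Double counting gives $\frac\ell2\sum v_C\le\ell\theta_a$.

  (iii) If $C\in\cP_{21}$, its new token gives it level at least
  $c^0_C+\ln k$. Otherwise $C\in\cP_{a-1}\setminus\cP_a$ for some $a$.
  By~(i), at least $\ell$ of its literals then failed a second toss.
  These failures multiplied its token of weight $v_C$ by at least
  $(1-\eta)^{-\ell}\ge e^{\eta\ell}$, and $\eta\ell\ge\delta^2\ln k$.
\end{proof}

\begin{lemma}\label{lem:valid}
  The process is a token process. A run is good with probability
  $1-o(1)$.
\end{lemma}

\begin{proof}
  There are fewer than $k$ batches. The initial one has total weight
  $|F|/N\le k^{-3}$. Later batches add load only to untouched literals.
  Let $u$ be untouched after step~1 of a round. As $u$ is not ready,
  \eqref{eq:ready} fails for some clause $T$. In particular, step~2 adds
  less than $k^{-3}$ to the load of $u$.

  Suppose a cleanup follows. Regular clauses satisfy
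  $v_C\le e^{\delta\ell}w_C$. Since~\eqref{eq:ready} fails for $T$, the
  clauses $C\in\cP_{21}$ with $u\in C$ and $d_{21}(C,T)>\ell/4$ have
  \[
    \sum v_C\le k^{-3}e^{\delta\ell-\ell/20}\le k^{-5}.
  \]
  By Lemma~\ref{lem:epoch}(ii), the other clauses of $\cP_{21}$
  containing $u$ have $\sum v_C\le2\theta_{21}=2k^{-5}$. So the cleanup
  adds at most $3k^{-4}\le k^{-3}$ to the load of $u$.

  Finally, $F$ has at most $k|F|\le4^k$ variables. The second assertion
  therefore follows from Lemma~\ref{lem:tilt} and a union bound.
\end{proof}

\subsection{Proof of the Lower Bound}

At the end of the process, every clause that is not satisfied is either
active or exposed. We treat these two kinds separately. The first lemma
is the source of both $\gamma$ and the second-order term.

\begin{lemma}\label{lem:active}
  There is an absolute constant $\varepsilon\in(0,1)$, not depending on
  $N$, such that every clause $C$ that is active at the end satisfies
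  \[
    m_C+c_C+t_C\ln2\ \ge\ k\ln\gamma+\varepsilon\ell .
  \]
\end{lemma}

\begin{proof}
  Write $t(s)=t_C(s)$, and let $c_C$ denote the final level. From
  $r(s_u)=\ln2+\int_{s_u}^{\ln2}\frac{ds}{e^s-1}$ we obtain
  \begin{align*}
    m_C+t_C\ln2
    &=k\ln2+\int_0^{\ln2}\frac{k-t(s)}{e^s-1}\,ds\\
    &=k\ln\gamma+\int_0^\beta\frac{k-t(s)}{e^s-1}\,ds
      -\int_\beta^{\ln2}s\,t(s)\,d\mu(s).
  \end{align*}
  Put $g(s):=c_C+1-s\,t(s)$. By~\eqref{eq:level}, $g\ge0$ on
  $[\beta,\ln2]$. Since $\mu$ is a probability measure with density at
  least $1$,
  \[
    m_C+c_C+t_C\ln2\ \ge\ k\ln\gamma-1
    +\int_0^\beta\frac{k-t(s)}{e^s-1}\,ds+\int_\beta^{\ln2}g(s)\,ds .
  \]
  Both integrals are nonnegative. We show that one of them is
  $\Omega(\ell)$.

  If $c^0_C<k/6$ in some epoch, then~\eqref{eq:level} gives
  $t(s)\le0.6k$ on $[0.3,\beta]$, and the first integral is $\Omega(k)$.
  So assume that $c^0_C\ge k/6$ in all epochs.

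  Call an epoch \emph{rising} if the level of $C$ grows by at least
  $\delta^2\ln k$ during it, including its cleanup. In an epoch that is
  not rising, $C$ is not regular, by Lemma~\ref{lem:epoch}(iii). Also,
  $s\,t(s)$ cannot exceed $c^0_C+\delta\ell$ there,
  by~\eqref{eq:level}. Hence $s\,t(s)<c_C^0-\delta\ell$ for some
  $s\in[\sigma_0,\sigma_{22}]$. As $t$ is nonincreasing and at most $k$,
  we have $g\ge\delta\ell/2$ on the interval $[s,s+\delta\ell/(2k)]$. No
  point lies in more than two of the intervals obtained from different
  epochs. So if at least $R/2$ epochs are not rising, the second
  integral is $\Omega(R\ell^2/k)=\Omega(\ell)$.

  Otherwise, at least $R/4$ rising epochs come after the first
  $\lfloor R/4\rfloor$ epochs. By~\eqref{eq:level}, we then have
  $g\ge\frac R4\delta^2\ln k=\Omega(\ell)$ throughout the first
  $\lfloor R/4\rfloor$ epochs. These span an interval of length
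  $\Omega(1)$, so again the second integral is $\Omega(\ell)$.
\end{proof}

The exposed clauses are paid for by conflicts. We place three bets on
every ordered pair of conflicting clauses, and show that an exposed
clause can remain unsatisfied only if its bets win a large amount.

\begin{lemma}\label{lem:exposed}
  With positive probability, the run is good and
  $\sum_T2^{-t_T}\le\frac18$, where $T$ ranges over the exposed clauses
  that are not satisfied at the end.
\end{lemma}

\begin{proof}
  For a clause $T$, let $s_T$ be the round in which one of its literals
  first becomes disfavored. A disfavored literal $\bar u\in T$ is
  \emph{early} if $s_u<s_T+3\eta$. It is \emph{flipped} if $u$ succeeds
  in a second toss.

  \smallskip\noindent\emph{The bets.} For each ordered pair $(C,T)$ of
  conflicting clauses we define bets $X^1_{C,T}$, $X^2_{C,T}$ and
  $X^3_{C,T}$ on the variables of $C$ and $T$. Each bet \emph{follows}
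  $C$ from the start until just before the toss that exposes $T$, if
  there is one. The exception is that if $s_T$ lies in an epoch, $X^3$
  keeps following $C$ until the cleanup of that epoch begins. At the
  first toss of a literal $u$, in round $s$, the factors are as follows.
  \begin{itemize}
  \item If $u\in T$, or if $u\in C$ and $C$ is being followed, the
    factor is $0$ on success and $e^{r(s)}$ on failure.
  \item Otherwise, if $\bar u\in T$, the factor is
    $1/(e^{-s}+\lambda\eta)$ on success and
    $\lambda\eta/(e^{-s}+\lambda\eta)$ on failure. Here $\lambda=1/k$ if
    the bet is $X^1$ and $\bar u$ is early, and $\lambda=1$ otherwise.
  \end{itemize}
  At a second toss of $u$ with $\bar u\in T$, the factor is $1/\eta$ on
  success and $0$ on failure. All other factors are $1$. In each case
  the nominal expectation is at most $1$, as required.

  \smallskip\noindent\emph{The value of a bet.} Suppose that $T$ is
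  exposed and not satisfied at the end. Let $X$ be one of the three bets
  on $(C,T)$, and suppose that $C$ was active when $X$ stopped following
  it. Let $A$ be the set of literals of $C$ touched by then, and let $B$
  be the final set of favored literals of $T$.

  Each $u\in A\cup B$ failed its first toss and contributes the factor
  $e^{r(s_u)}$. Next let $\bar u\in T$ be disfavored. Then $u$ is true
  at the end, and $s_u\ge s_T$. If $u\in A$, then $\bar u$ was flipped,
  which contributes a further factor $1/\eta\ge e^{s_T}$. If
  $u\notin A$, its contribution is $1/(e^{-s_u}+\lambda\eta)$, times
  $\lambda$ if $\bar u$ was flipped. Since $e^{s_T}\le2$, we have
  \[
    e^{-s_u}+\lambda\eta\le e^{-s_T+2\lambda\eta},
    \qquad\text{and}\qquad
    e^{-s_u}+\eta\le e^{-s_T}\ \text{ if $\bar u$ is not early.}
  \]
  Finally, $2^{t_T}$ supplies a factor $2\ge e^{s_T}$ for each untouched
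  literal of $T$. So the $k-|B|$ literals of $T\setminus B$ contribute
  at least $e^{s_T(k-|B|)-\Lambda}$ together, where $\Lambda=2\eta k$
  for $X^2$ and $X^3$, and $\Lambda=2\eta+n\ln k$ for $X^1$. Here $n$ is
  the number of flipped early literals of $T$. Rearranging, we obtain
  \begin{equation}\label{eq:value}
    \ln\bigl(2^{t_T}X\bigr)\ \ge\
    \sum_{u\in A}r(s_u)+s_T\bigl(k-|A\cap B|\bigr)
    +\sum_{u\in B\setminus A}\bigl(r(s_u)-s_T\bigr)-\Lambda .
  \end{equation}
  Note that $s_T\ge\frac15$. All terms of the last sum are nonnegative,
  and those with $s_u\le\frac12$ are at least
  $r(\frac12)-\ln2>\frac15$.

  \smallskip\noindent\emph{The bets cover $T$.} We claim that in a good
  run, every exposed clause $T$ that is not satisfied at the end has
  \begin{equation}\label{eq:cover}
    2^{t_T}\sum_{C\text{ conflicts with }T}
    \bigl(X^1_{C,T}+X^2_{C,T}+X^3_{C,T}\bigr)\ \ge\ Ne^{-k^{0.4}} .
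  \end{equation}
  Let $b$ be the number of favored literals of $T$ that were touched
  after $T$ was exposed and in rounds $\le\frac12$. Let $u$ be the
  literal whose toss exposed $T$, and let $C\ni u$ be active just before
  this toss. For $X\in\{X^1_{C,T},X^2_{C,T}\}$ we have
  $k-|A\cap B|=t_C+|A\setminus B|$, so~\eqref{eq:value} gives
  \[
    \ln\bigl(2^{t_T}X\bigr)\ge\ln(Nw_C)+\tfrac15d(C,T)+\tfrac15b-\Lambda,
  \]
  where $t_C$, $w_C$ and $d(C,T)$ are taken at that moment. Since $u$
  was ready, summing over $C$ yields
  \begin{equation}\label{eq:insured}
    2^{t_T}\sum_CX^i_{C,T}\ge Nk^{-3}e^{b/5-\Lambda}\qquad(i=1,2).
  \end{equation}
  There are three cases.

  \emph{Case 1:} $n\le8k^{1/3}$. Then $\Lambda=O(k^{1/3}\ln k)$ for
  $X^1$, and~\eqref{eq:insured} with $i=1$ implies~\eqref{eq:cover}.

  \emph{Case 2:} $b\ge\delta\ell$. Then
  $b/5\ge2\delta^2\ell=2\eta k$, and~\eqref{eq:insured} with $i=2$
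  implies~\eqref{eq:cover}.

  \emph{Case 3:} $n>8k^{1/3}$ and $b<\delta\ell$. The early literals
  were touched in an interval of length $3\eta$, which meets at most two
  windows. So some epoch has a window $a\ge1$ containing more than
  $4k^{1/3}$ literals $y$ such that $\bar y\in T$ is early and flipped.
  Each of these flips satisfied previously active clauses of $\cP_{a-1}$
  with $\sum v_C\ge\theta_a$, and all those clauses conflict with $T$.
  Hence the clauses of $\cP_{a-1}$ in conflict with $T$ have
  $\sum v_C>4k^{1/3}\theta_a=4\theta_{a-1}$. By
  Lemma~\ref{lem:epoch}(ii), those among them with
  $d_{a-1}(C,T)>\ell/4$ have
  \begin{equation}\label{eq:far}
    \sum v_C\ge2\theta_{a-1}\ge k^{-5}.
  \end{equation}

  Let $C$ be one of these clauses. We have
  $\sigma_a-3\eta<s_T\le\sigma_{a+1}$, so $s_T$ lies in the same epoch,
  and $X^3_{C,T}$ follows $C$ until its cleanup begins. At that moment
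  $C$ is active, so~\eqref{eq:value} applies. Let $d'$ and $d''$ be the
  numbers of literals of window $a-1$ in $A\setminus B$ and in
  $B\setminus A$. Then $d'+d''=d_{a-1}(C,T)>\ell/4$.

  Put $s^*:=\max\{s_T,\sigma_a\}$. At most $k-t_C(s^*)-d'$ literals of
  $A\cap B$ were touched up to round $s^*$, and at most $b$ afterwards.
  Using $s_T\ge s^*-3\eta$ and the regularity of $C$, we find
  \begin{align*}
    s_T\bigl(k-|A\cap B|\bigr)
    &\ge s_T\bigl(t_C(s^*)+d'-b\bigr)\\
    &\ge c^0_C-\delta\ell-3\eta k+\tfrac15d'-\delta\ell .
  \end{align*}
  The last sum in~\eqref{eq:value} is at least $d''/5$. Therefore
  \[
    \ln\bigl(2^{t_T}X^3_{C,T}\bigr)
    \ge\ln(Nv_C)+\frac{\ell}{20}-2\delta\ell-5\delta^2\ell
    \ge\ln(Nv_C).
  \]
  Together with~\eqref{eq:far}, this proves~\eqref{eq:cover} in the last
  case.

  \smallskip\noindent\emph{Summing up.} By~\eqref{eq:cover}, in a good
  run the sum in the lemma is at most $e^{k^{0.4}}/N$ times the total
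  final value of all $6e(F)$ bets. By Lemma~\ref{lem:tilt}
  and~\eqref{eq:assume}, this upper bound has expectation at most
  $18/1000$. It therefore exceeds $\frac18$ with probability less than
  $\frac16$. By Lemma~\ref{lem:valid}, the run is good with probability
  $1-o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
  Fix a run as in Lemma~\ref{lem:exposed}. Let $F'$ be the formula on
  the untouched variables that remains after substituting the final
  values of the touched ones.

  Let $C$ be active at the end. By Lemma~\ref{lem:active}, its heaviest
  token has weight
  \[
    \frac{e^{m_C+c_C}}{N}\ge
    \frac{2^{-t_C}\gamma^ke^{\varepsilon\ell}}{N}=k^4\,2^{-t_C}.
  \]
  The scope of this token is nonempty and contains all untouched
  literals of $C$. As the run is good, no load exceeds $k^2$. It follows
  that $t_C\ge1$, and that every untouched literal $u$ satisfies
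  \[
    \sum_{C\ni u\text{ active}}2^{-t_C}\le k^{-2}.
  \]
  The exposed clauses that remain have $\sum2^{-t_T}\le\frac18$, so none
  of them has become empty either. Hence $F'$ does not contain the empty
  clause, and for each of its clauses the sum in Lemma~\ref{lem:lll} is
  at most $k\cdot k^{-2}+\frac18\le\frac14$. Thus $F'$ is satisfiable,
  and so is $F$.

  We have shown that every $k$-CNF formula with~\eqref{eq:assume} is
  satisfiable. Therefore
  \[
    gc(k)\ge\gamma^k\exp\bigl(\varepsilon\ell-O(k^{0.4})\bigr)
    \ge\gamma^k\exp\bigl(\tfrac\varepsilon2\sqrt{k\ln k}\bigr).\qedhere
  \]
\end{proof}

\section{Conclusion}

The two devices in the lower bound serve different purposes. Tilting
lets us add new tokens in every round without losing a factor each time.
Without it, the second-order term would be buried in the errors. The
second tosses then produce that term for clauses that stay on schedule.
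They are affordable because an exposed clause with many flipped early
literals has either many favored literals of its own or many distant
clauses in conflict with it. In both cases its bets win enough.

Theorem~\ref{main} determines $\ln gc(k)-k\ln\gamma$ only up to a
constant factor, and we have not tried to optimize $c_1$ or $c_2$.

\begin{quotation}
  \emph{Question:} Does $(\ln gc(k)-k\ln\gamma)/\sqrt{k\ln k}$ converge?
\end{quotation}

In our construction, the constant depends on the exponent of the
polynomial overhead in Lemma~\ref{lem:block}. Finding the best exponent
is an asymmetric version of the problem of the smallest uniform
hypergraph that is not $2$-colorable~\cite{Erdos,RS}, so this question
may be hard. We also leave open the following question from~\cite{SZ}.

\begin{quotation}
  \emph{Question:} Does every unsatisfiable $k$-CNF formula have a
  single variable that causes at least $a^k$ conflicts, for some fixed
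  $a>2$?
\end{quotation}

Our treatment of exposed clauses sums over all conflicts of the formula,
and so it says nothing about this. The table summarizes the bounds on
$gc(k)$.

\begin{center}
  \begin{tabular}{lll}
    source & lower bound & upper bound\\\hline
    Local Lemma and $\mathcal K_k$ & $\Omega(2^k)$ & $O(4^k)$\\
    Scheder and Zumstein~\cite{SZ} & $\Omega(2.69^k)$ & $O(3.51^k)$\\
    Theorem~\ref{main}, $\gamma=3.2658\ldots$ &
      $\gamma^ke^{c_1\sqrt{k\ln k}}$ & $\gamma^ke^{c_2\sqrt{k\ln k}}$
  \end{tabular}
\end{center}

\end{document}
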